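\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\q}{\mathsf q}
\newcommand{\zer}{\mathbf 0}
\newcommand{\IPI}{\mathrm I_{\mathrm{PI}}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Bx}{Box}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\title{When the Poincar\'e inequality improves with blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find all triples $(n,Q,P_c)$ for which some Ahlfors $Q$-regular space
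of analytic dimension $n$, together with all its weak tangents, admits a
$(1,P)$-Poincar\'e inequality exactly when $P>P_c$. If $Q>n+1$ every
$P_c\ge1$ occurs; if $n<Q\le n+1$ the possible values are
$1\le P_c\le Q$. Behind the restriction is a general fact: in dimension
$Q<n+1$, generic blow-ups of any PI-space admit a $(1,P)$-Poincar\'e
inequality for all $P>Q$. We also give examples whose critical exponent
cannot be lowered by changing the measure.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection*{Background}
A PI-space is a complete metric space with a doubling measure which
admits a $(1,P)$-Poincar\'e inequality, in the sense of Heinonen and
Koskela \cite{HK}, for some finite $P$. Cheeger \cite{Ch} proved that such
a space is covered, up to a null set, by countably many charts in which
Lipschitz functions are almost everywhere differentiable. The largest
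dimension of a chart is the \emph{analytic dimension}.

The inequality gets stronger as $P$ decreases, and it is inherited by
tangents. Keith asked whether generic tangents always satisfy the
strongest version, $P=1$. Schioppa \cite{Sc} showed that they do not. He
built a doubling space carrying, for each $P_c\in(1,\infty)$, a doubling
measure for which the space and all its weak tangents have exactly
$(P_c,\infty)$ as their range of exponents. The analytic and the
Assouad--Nagata dimension are both $1$.

In \cite{Sc} the exponent is tuned by weights, and the doubling constant
diverges as $P_c\to1$ or $P_c\to\infty$. With trivial weights and a
constant ratio $m$ between scales those spaces are Ahlfors $Q$-regular,
but then $P_c=1+\log_m a$ and $Q=1+\log_m(ab)$ for integers $a\ge3$,
$b\ge2$, so that $1<P_c<Q$. The Ahlfors regular examples of
\cite{La,KS,EL} have $P=1$. In the positive direction, Bate--Li \cite{BL}
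and Eriksson-Bique \cite{EB} obtain Poincar\'e inequalities on tangents
from differentiability assumptions, with an exponent that depends on
connectivity constants. None of these results says whether the dimension
limits the exponent that survives a blow-up.

\subsection*{Main Results}
We determine the whole range of parameters for which Schioppa's phenomenon
occurs in an Ahlfors regular space.

\begin{thm}\label{thm:main}
Let $n\ge1$ be an integer and let $Q,P_c\in[1,\infty)$. The following are
equivalent.
\begin{enumerate}
\item There is an Ahlfors $Q$-regular PI-space $(X,\mu)$ of analytic
dimension $n$ such that $(X,\mu)$ and each of its weak tangents admit a
$(1,P)$-Poincar\'e inequality if and only if $P>P_c$.
\item Either $Q>n+1$, or $n<Q\le n+1$ and $P_c\le Q$.
\end{enumerate}
When they hold, $X$ can be taken compact, of Assouad--Nagata dimension $n$,
with a single chart $\pi:X\to\R^n$, and with an Ahlfors regularity
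constant depending only on $n$ and $Q$.
\end{thm}

For instance, take $n=1$ and fix $Q>2$. Then all critical exponents,
including the endpoint $P_c=1$, occur with one doubling constant. Unlike
in \cite{Sc}, the metric space has to vary with $P_c$, because any two
Ahlfors regular measures on a space are comparable.

The necessity of (2) comes from a positive answer to a weaker form of
Keith's question. Call $\mu$ \emph{$Q$-homogeneous} if
$\mu(B(x,r))\ge c(r/R)^Q\mu(B(x,R))$ for some $c>0$, all $x$ and all
$0<r\le R$.

\begin{thm}\label{thm:improve}
Let $U$ be a chart of dimension $n\ge 1$ in a PI-space $(X,\mu)$.
\begin{enumerate}
\item If $\mu$ is $Q$-homogeneous and $Q<n+1$, then for $\mu$-a.e.\
$x\in U$ every tangent at $x$ admits a $(1,P)$-Poincar\'e inequality for
every $P>Q$.
\item If $\mu$ is Ahlfors $Q$-regular and $Q=n+1$, then for $\mu$-a.e.\
$x\in U$ either the same conclusion holds, or some tangent at $x$ is
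biLipschitz equivalent to $\R^{n+1}$.
\end{enumerate}
\end{thm}

In particular, if $Q<2$, generic blow-ups admit all the exponents $P>Q$,
however large the exponent of $X$ is. By Theorem~\ref{thm:main}, neither
the range $P>Q$ nor the threshold $n+1$ can be improved. We do not decide
whether the first alternative in (2) always holds;
Theorem~\ref{thm:main} does not depend on this.

On the space of \cite{Sc}, a change of measure brings the critical
exponent arbitrarily close to $1$. Our last result shows that this is not
possible in general.

\begin{thm}\label{thm:metric}
Let $P_c\ge1$ and $Q>n\ge\max\{2,P_c\}$. The space $X$ in
Theorem~\ref{thm:main} can be chosen so that no doubling measure, on $X$
or on any weak tangent of $X$, admits a $(1,P_c)$-Poincar\'e inequality.
\end{thm}

\subsection*{Overview}
In Section~\ref{sec:spaces} we glue together a Cantor set of copies of
$[0,1]^n$, following the method of Laakso \cite{La}. For $P_c\le Q$ the
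gluing is a variant of the socket points of \cite{Sc}; thin gluing loci in
higher-dimensional sheets are suggested in \cite[Example~11.13]{CK} and in
the introduction of \cite{Sc}. For $P_c>Q$ we use a different gluing,
which forces curves through a Cantor set of bottlenecks in succession.

In Section~\ref{sec:walks} we build random walks, adapting the compression
of labels in \cite{Sc}. They resolve only a fixed number of scales. In
Section~\ref{sec:exponents} we absorb the error coming from the remaining
scales, in the spirit of the iterations in \cite{HK,KZ,EB}, and find the
exact range of exponents.

Section~\ref{sec:blowup} contains the proof of Theorem~\ref{thm:improve},
which does not use the examples. It starts from the theorem of Cheeger,
Kleiner and Schioppa \cite{CKS} that the measure of a generic tangent is a
superposition of lines. A function with small gradient is nearly constant
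on many of these lines, so its level sets are nearly $n$-dimensional. When
$Q<n+1$ there is no room for an interval of such level sets, unless the
function is much steeper at a smaller scale.

\subsection*{Notational conventions}
All spaces are complete, balls are open, and $|\cdot|$ is the maximum norm
on $\R^n$. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on
the fixed data, and $a\approx b$ if $a\lesssim b\lesssim a$; other
dependences appear as subscripts. The mean of $u$ on $A$ is
$u_A=\fint_Au$, and $\osc_Au=\sup_Au-\inf_Au$. Ahlfors $Q$-regularity means
$\mu(B(x,r))\approx r^Q$ for $0<r\le\diam X$.

We let $\IPI(X,\mu)$ be the set of $P\in[1,\infty)$ for which there are
$C,\lambda\ge 1$ such that
\[
\fint_B|u-u_B|\,d\mu\le Cr\Bigl(\fint_{\lambda B}(\Lip u)^P\,d\mu\Bigr)^{1/P}
\]
for all balls $B=B(x,r)$ and all Lipschitz $u$. Here $\Lip u$ is the
pointwise upper Lipschitz constant. For doubling measures this agrees with
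the definition by upper gradients \cite{Ke}. A \emph{weak tangent} is a
pointed measured Gromov--Hausdorff limit of
$(X,d/r_i,\mu/\mu(B(x_i,r_i)),x_i)$ with $r_i\to0$. It is a \emph{tangent
at $x$} if $x_i=x$ for all $i$.

\section{Construction of Ahlfors regular spaces}\label{sec:spaces}
\subsection{The parameters}
Fix $(n,Q,P_c)$ as in Theorem~\ref{thm:main}(2) and put $D=Q-n>0$. We speak
of the \textbf{low case} if $P_c\le Q$ and of the \textbf{high case} if
$P_c>Q$. An exponent $P$ is \textbf{subcritical} if $1\le P<P_c$ or
$P=P_c=1$.

Let $L\ge2$ be the least integer with $L^D\ge2$, and put $\sigma_k=L^{-k}$
and $M=\lceil L^D\rceil$. Let $M_k=M$ if $M_1\cdots M_{k-1}<L^{D(k-1)}$ and
$M_k=\lfloor L^D\rfloor$ otherwise. Then $2\le M_k\le M$ and
$M_1\cdots M_k\approx L^{Dk}$. Set
\[
K=\prod_{k\ge1}\{0,\dots,M_k-1\},\qquad \Omega=[0,1]^n\times K .
\]
A \textbf{word} of length $k$ is a prefix $a|_k=a_1\dots a_k$ of some
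$a\in K$, and $[w]$ is the set of sequences with prefix $w$. We give $K$
the product of the uniform probabilities, and $\Omega$ the product of this
measure with Lebesgue measure $\mathcal L^n$. The metric on $\Omega$ is
\[
\rho\bigl((x,a),(x',a')\bigr)=|x-x'|+\inf\{\sigma_k:a|_k=a'|_k\}.
\]
A \textbf{cube of level $k$} is a half-open $L$-adic cube
$I\subset[0,1)^n$ of side $\sigma_k$. A \textbf{cell of level $k$} is a
product $I\times[w]$ where $w$ has length $k$. The cells of level $k$
partition $\Omega$ up to a null set, have diameter at most $2\sigma_k$,
and all have the same measure, which is $\approx\sigma_k^Q$.

\medskip\noindent\emph{The low case.}
We choose sets $S_k,T_k\subset\{k+1,k+2,\dots\}$ for $k\ge1$.

If $P_c>1$, write $P_c-1=\alpha D+\beta(n-1)$ with
$\alpha=\max\{P_c-n,0\}/D\in[0,1]$ and $\beta\in[0,1]$. Take
$S,T\subset\N$ with
\[
\prod_{j\in S,\,j\le l}M_j\approx L^{\alpha Dl},\qquad
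\#(T\cap[1,l])=\lfloor\beta l\rfloor .
\]
To get $S$, put $l$ in $S$ exactly when the product over $S\cap[1,l)$ is
less than $(M_1\cdots M_l)^\alpha$. Let $S_k=S\cap(k,\infty)$ and
$T_k=T\cap(k,\infty)$.

If $P_c=1$, let $R_k=\{k+3^j:j\ge0\}$ for even $k$ and $R_k=\emptyset$ for
odd $k$. Put $(S_k,T_k)=(R_k,\emptyset)$ if $n=1$, and
$(S_k,T_k)=(\emptyset,R_k)$ if $n\ge2$. Note that $R_k$ consists of odd
numbers, and has $O(\log(2+m))$ elements in any interval of length $m$.

Write
\[
\Theta_i(k,m)=\prod_{j\in S_i\cap(k,k+m]}M_j,\qquad
\Xi_i(k,m)=L^{(n-1)\#(T_i\cap(k,k+m])}.
\]
These choices have the following properties.
\begin{description}
\item[(N1)] If $j\in S_k$ then $S_j\subset S_k$.
\item[(N2)] If $P'>P_c$ then
$\Theta_i(k,m)\,\Xi_{i'}(k,m)\lesssim_{P'}L^{(P'-1)m}$ for all $i,i',k,m$.
\item[(N3)] If $P$ is subcritical then
$L^{-(P-1)m}\Theta_k(k,m)\,\Xi_k(k,m)\to\infty$ as $m\to\infty$, uniformly
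in even $k$.
\item[(N4)] If $n\ge\max\{2,P_c\}$ then every $S_k$ is empty.
\end{description}

\medskip\noindent\emph{The high case.}
Here $1<D<P_c$ and $L=2$. Put $T_k=\emptyset$, so that $\Xi_i=1$, and let
\begin{equation}\label{eq:s}
s=\frac{P_c-D}{P_c-1}\in(0,1),\qquad\text{so that}\qquad (1-s)P_c=D-s .
\end{equation}
Let $\tau_j=\lfloor sj\rfloor-\lfloor s(j-1)\rfloor\in\{0,1\}$. A sum of
$m$ consecutive $\tau_j$ differs from $sm$ by less than $1$. For a word
$w$, we denote by $w\tau$ the sequence which continues $w$ with the letter
$\tau_j$ in each later place $j$, and by $w\zer$ the one which continues
$w$ with zeros.

\subsection{The gluing}
\begin{defn}\label{def:X}
For $k\ge1$ let $G_k$ be the set of $x\in[0,1)^n$ such that
$x_1\in\sigma_k\Z\setminus\sigma_{k-1}\Z$ and, for each $j\in T_k$, the
$j$-th digit in base $L$ of each of $x_2,\dots,x_n$ is $0$. The sets $G_k$
are pairwise disjoint. Let $\sim_k$ be the equivalence relation on $K$
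with the following nontrivial classes.
\begin{description}
\item[Low case] The sets of $M_k$ sequences which vanish on $S_k$ and agree
outside the place $k$.
\item[High case] The sets $\{w0\tau\}\cup\{wc\zer:1\le c<M_k\}$, where $w$
has length $k-1$.
\end{description}
A \textbf{link of level $k$} is a pair $((x,a),(x,b))$ with $x\in G_k$,
$a\sim_kb$ and $a\ne b$. A \textbf{chain} is a finite sequence of points of
$\Omega$ in which each step is either a link, of cost $0$, or a
\textbf{move}, whose cost is the $\rho$-distance. The infimum of the total
costs of chains is a pseudometric $d$ on $\Omega$. We let $(X,d)$ be the
associated metric space, $\q:\Omega\to X$ the quotient map, and $\mu$ the
image of the measure of $\Omega$.
\end{defn}

The map $\q$ is $1$-Lipschitz, so $X$ is compact. The map
$\pi(\q(x,a))=x$ is well defined and $1$-Lipschitz. Hence it restricts to
an isometry on each \textbf{sheet} $\q([0,1]^n\times\{a\})$.

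\begin{rem}
Informally, in the low case the $k$-th letter can be changed only on a set
of codimension $P_c$. In the high case, think of $[w]$ as a strip with
bottom $w\zer$ and top $w\tau$. To cross the strip one has to cross about
$2^{sm}$ of its substrips of depth $m$, one after the other. This takes
length about $2^{(s-1)m}$ inside a set of relative measure about
$2^{(s-D)m}$, which suggests the exponent $(D-s)/(1-s)=P_c$.
\end{rem}

\subsection{Balls and boxes}
Let $U\subset\R^n$ be an open cube of side at most $\sigma_l$, and let $w$
be a word of length $l$. The first coordinate takes at most one value in
$\sigma_l\Z$ on $U$. So there is at most one $k\le l$ with
$G_k\cap U\ne\emptyset$. For such a $k$, the sets of $l$-prefixes of two
nontrivial $\sim_k$-classes are equal or disjoint. If one of these sets
contains $w$, call it $\mathcal W$; in all other cases let
$\mathcal W=\{w\}$. The \textbf{box} $\Bx(U,w)$ is the union of the
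closures of the cells $I\times[w']$ of level $l$ with $I\cap U\ne\emptyset$
and $w'\in\mathcal W$. There are at most $2^nM$ such cells.

\begin{lem}\label{lem:box}
One has $\diam\q(\Bx(U,w))\le6\sigma_l$. A chain in $U\times K$ which
starts in $U\times[w]$, and whose moves each cost at most $\sigma_l$,
stays in $\Bx(U,w)$. In particular, if $z=\q(x,a)$ and
$\Bx_l(z)=\Bx(B(x,\sigma_l/2),a|_l)$, then
\begin{equation}\label{eq:ballbox}
\q^{-1}\bigl(B(z,\sigma_l/2)\bigr)\subset\Bx_l(z)
\subset\q^{-1}\bigl(B(z,7\sigma_l)\bigr).
\end{equation}
\end{lem}
\begin{proof}
If $\mathcal W=\{w\}$ the box has $\rho$-diameter at most $3\sigma_l$.
Otherwise, take $x^*\in G_k\cap U$ and a $\sim_k$-class whose prefixes form
$\mathcal W$. Each point of the box is within $3\sigma_l$ of some $(x^*,b)$
with $b$ in this class, and these points have the same image in $X$.

Moves of cost at most $\sigma_l$ and links of level greater than $l$
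preserve the $l$-prefix. Any other link over $U$ has level $k$, and keeps
the prefix in $\mathcal W$. This proves the second assertion, which
applies to every chain from $(x,a)$ of cost less than $\sigma_l/2$.
\end{proof}

\begin{cor}\label{cor:regular}
The measure $\mu$ is Ahlfors $Q$-regular with a constant depending only on
$n$ and $Q$. The map $\q$ is injective on a Borel set of full measure. The
Assouad--Nagata dimension of $X$ is $n$.
\end{cor}
\begin{proof}
The upper bound on the measure of balls follows from \eqref{eq:ballbox}.
The lower bound holds in $\Omega$, and $\q$ is $1$-Lipschitz.

Suppose $x_1\notin\bigcup_k\sigma_k\Z$. For each $l$, a small cube around
$x$ meets no $G_k$ with $k\le l$. By Lemma~\ref{lem:box},
$\q(x,a)=\q(x,b)$ forces $a|_l=b|_l$ for all $l$.

Since $X$ contains a copy of $[0,1]^n$, its Assouad--Nagata dimension is at
least $n$. Conversely, given a small $r>0$, cover $\R^n$ by $n+1$ families
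of sets of diameter $\lesssim r$, the members of each family being more
than $r$ apart. For each member $A$, split $\pi^{-1}(A)$ into classes of
points joined by sequences in $\pi^{-1}(A)$ with steps at most $r$. Such a
sequence lifts to a chain over the $2r$-neighbourhood of $A$ whose moves
cost less than $2r$. By Lemma~\ref{lem:box}, with a suitable
$\sigma_l\approx r$, each class has diameter $\lesssim r$. The classes form
$n+1$ families of $r$-separated sets covering $X$. For $r\gtrsim1$ the
cover $\{X\}$ suffices.
\end{proof}

\section{Construction of random walks}\label{sec:walks}
Fix $P>P_c$; constants may now depend on $P$. We connect the subcells of a
cell by random sequences of links whose endpoints are well spread out.

\begin{defn}
Let $Z$ be a cell and $l\ge1$. An \textbf{$l$-walk} in $Z$ from $a$ to $b$
is a sequence of links $((x^t,a^t),(x^t,b^t))$, $1\le t\le N$, with
endpoints in $Z$, such that
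\[
a|_l=a^1|_l,\qquad b^t|_l=a^{t+1}|_l\quad(t<N),\qquad b^N|_l=b|_l .
\]
The \textbf{load} of a random walk is the expectation of the measure
$\sum_t(\delta_{(x^t,a^t)}+\delta_{(x^t,b^t)})$.

For a finite measure $\nu$, let $[\nu]_j$ be the largest mass of a cell of
level $j$. Given constants $A,\theta>0$, a measure $\nu$ on a cell $Z$ of
level $k$ is \textbf{$J$-diffuse} if
\begin{equation}\label{eq:diffuse}
\nu(Z)^{P-1}\,[\nu]_{k+m}\le A\,L^{(P-Q-\theta)m}\qquad\text{for all }m\ge J .
\end{equation}
\end{defn}

\begin{thm}\label{thm:walks}
There are $A,\theta>0$, depending only on $n,Q,P_c,P$, for which the
following hold.
\begin{enumerate}
\item Let $Z=I\times[w]$ have level $k$, let $J\ge1$, and let $c\ne c'$ be
letters in the place $k+1$. There are random sequences $a,b$, uniformly
distributed in $[wc]$ and $[wc']$, and a random $(k+J)$-walk in $Z$ from
$a$ to $b$ with $\lesssim_J1$ links, whose load is a sum of at most $4J$
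measures that are $J$-diffuse.
\item If two distinct cells of the same level are joined by a link, they
are joined by a random link whose two endpoints have $0$-diffuse laws.
\end{enumerate}
\end{thm}
\begin{proof}
Let $I$ be a cube of level $k$ meeting $G_i$; this is automatic if $i>k$.
The \emph{canonical random point} of $G_i\cap I$ is chosen as follows. Its
first coordinate is uniform among the finitely many possible values. The
digits of the other coordinates in the places $j>k$ are $0$ if $j\in T_i$,
and independent and uniform otherwise. For a cube $I'$ of level $k+m$,
\begin{equation}\label{eq:canonical}
\mathbb P(x\in I')\le L^{-(n-1)m}\,\Xi_i(k,m).
\end{equation}
If $k<i\le k+m$, the first coordinate has at least $L^{i-k}/2$ possible
values, at most one of which occurs in $I'$. So the right side can then be
multiplied by $2L^{-(i-k)}$. Every link below is placed at an independent
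canonical random point, and we only have to specify the sequences.

\medskip\noindent\texttt{Step 1: The low case.}
Fix $P'\in(P_c,P)$ and put $l=k+J$. Let $a$ be uniform in $[wc]$, and let
$b$ be obtained from $a$ by replacing the $(k+1)$-th letter by $c'$. For
$k+1\le i\le l$, let $a^{(i)}$ be obtained from $a$ by setting to $0$ the
letters in the places of $S_{k+1}\cap(i,\infty)$. Define $b^{(i)}$ in the
same way.

Let $k+1<i\le l$. If $i\notin S_{k+1}$, then $a^{(i)}=a^{(i-1)}$. If
$i\in S_{k+1}$, these sequences agree outside the place $i$ and vanish on
$S_i$ by (N1), so $a^{(i)}\sim_ia^{(i-1)}$. Moreover $a^{(l)}|_l=a|_l$ and
$a^{(k+1)}\sim_{k+1}b^{(k+1)}$. Omitting repetitions, the list
\[
a^{(l)},a^{(l-1)},\dots,a^{(k+1)},b^{(k+1)},\dots,b^{(l)}
\]
thus gives an $l$-walk with at most $2J$ links. In each sequence of the
list, the letters in the places $j>k+1$ outside $S_{k+1}$ are independent
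and uniform. By \eqref{eq:canonical} and (N2), the load is a sum of at most
$4J$ measures $\nu$ of mass at most $1$ such that, for some $i$,
\[
[\nu]_{k+m}\lesssim L^{-(n-1)m}\,\Xi_i(k,m)\,L^{-Dm}\,\Theta_{k+1}(k,m)
\lesssim L^{(P'-Q)m}.
\]
This proves (1) with $\theta=P-P'$.

In (2), the cells are $I\times[w]$ and $I\times[w']$, of some level $k$,
and the link has level $i\le k$. Continue $w$ and $w'$ by a common random
tail, which vanishes on $S_i$ and is uniform elsewhere. The same estimate
applies, with $\Theta_i$ in place of $\Theta_{k+1}$.

\medskip\noindent\texttt{Step 2: Paths in the high case.}
Put $l=k+J$. Consider the graph whose vertices are the words of length $l$
extending $w$. For $k<i\le l$, each word $v$ of length $i-1$ extending $w$,
and each letter $e\ne0$, it has an edge of level $i$ between the
$l$-prefixes of $v0\tau$ and $ve\zer$. In this step we identify sequences
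with their $l$-prefixes.

For $v$ of length $j\in[k,l]$ extending $w$, we define a path from $v\tau$
to $v\zer$, the \emph{crossing} of $v$. It is trivial if $j=l$. If $j<l$
and $\tau_{j+1}=0$, it is the crossing of $v0$. If $j<l$ and
$\tau_{j+1}=1$, it consists of the crossing of $v1$, the edge from
$v1\zer$ to $v0\tau$, and the crossing of $v0$. By induction the crossing
has no edges of level $i\le j$, and at most
$2^{\tau_{j+1}+\dots+\tau_i}\le2\cdot2^{s(i-j)}$ edges of level $i>j$.

Any vertex can be joined to $w\zer$ by setting its letters to $0$ one at a
time, from the place $l$ down to the place $k+1$. Indeed, if $v$ has length
$j-1$ and $e\ne0$, one passes from $ve\zer$ to $v0\zer$ by an edge of level
$j$ followed by the crossing of $v0$. For each $i$, the number of edges of
level $i$ on the whole path is at most
\[
1+\sum_{k<j<i}2\cdot2^{s(i-j)}\lesssim2^{s(i-k)} .
\]
Concatenating two such paths and erasing loops, we fix for each pair of
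vertices a path between them which repeats no edge and has
$\lesssim2^{s(i-k)}$ edges of each level $i$.

\medskip\noindent\texttt{Step 3: The load in the high case.}
Choose $a,b$ uniformly in $[wc],[wc']$. The path from $a|_l$ to $b|_l$
gives an $l$-walk, with one link for each edge. For $1\le h\le J$, let
$\nu_h$ be the part of the load due to links of level $k+h$. Then
$\nu_h(Z)\lesssim2^{sh}$. If $m\ge J$, a word of length $k+m$ is a prefix
of one of the sequences $v0\tau$, $ve\zer$ for fewer than $M$ edges of
level $k+h$, since it determines $v$. No edge is repeated, so the improved
form of \eqref{eq:canonical} gives $[\nu_h]_{k+m}\lesssim2^{-h-(n-1)m}$.
Hence
\[
\nu_h(Z)^{P-1}[\nu_h]_{k+m}\lesssim2^{(s(P-1)-1)h+(D+1-Q)m}.
\]
The exponent is affine in $h\in[0,m]$. By \eqref{eq:s}, its values at
$h=0$ and $h=m$ are $(P-Q-\theta_0)m$ and $(P-Q-\theta_1)m$, where
\[
\theta_0=P-D-1,\qquad\theta_1=P-D-s(P-1)=(1-s)(P-P_c).
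\]
Both are positive, since $P>P_c>Q\ge D+1$. This proves (1) with
$\theta=\min\{\theta_0,\theta_1\}$. For (2), keep the two sequences of the
given link. Then \eqref{eq:canonical} gives the estimate above with $h=0$.
\end{proof}

\section{The range of exponents}\label{sec:exponents}
We use two standard facts.
\begin{description}
\item[(K1)] PI-spaces are quasiconvex. A $(1,P)$-Poincar\'e inequality
passes to pointed measured Gromov--Hausdorff limits if its constants and
the doubling constants are uniform \cite{Ch,Ke}.
\item[(K2)] If $\mu$ is doubling and $1<P\in\IPI(X,\mu)$, then
$P-\varepsilon\in\IPI(X,\mu)$ for some $\varepsilon>0$ \cite{KZ}.
\end{description}

\subsection{Exponents above $P_c$}
We identify a Lipschitz function $u$ on $X$ with $u\circ\q$, and write
$\nabla u$ for its gradient in the variable $x$. It exists almost
everywhere on $\Omega$. By Corollary~\ref{cor:regular} we may view it as
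defined $\mu$-a.e.\ on $X$. As the sheets are isometric to $[0,1]^n$, we
have $|\nabla u|\le\Lip u$.

\begin{thm}\label{thm:PI}
Let $P>P_c$. For every Lipschitz $u$ and every ball $B=B(z,r)$ in $X$,
\begin{equation}\label{eq:PI}
\fint_B|u-u_B|\,d\mu\lesssim
r\Bigl(\fint_{14LB}|\nabla u|^P\,d\mu\Bigr)^{1/P}.
\end{equation}
\end{thm}
\begin{proof}
Put $g=|\nabla u|$. Let $u_j$ be the function equal to $u_Z$ on each cell
$Z$ of level $j$, and for such a cell let
$\Delta(Z)=\max_Z|u_{j+1}-u_j|$. If $Z$ has level $k\le j$, let $E_j(Z)^P$
be the average of $(\Delta(Z')/\sigma_j)^P$ over the cells $Z'\subset Z$ of
level $j$. The number $E(Z)=\sup_{j\ge k}E_j(Z)$ is finite, because $u$ is
Lipschitz.

\medskip\noindent\texttt{Step 1: Two basic estimates.}
Let $\nu$ be a $J$-diffuse measure on a cell $Z$ of level $k$. There are
$\approx L^{Qm}$ cells of level $j=k+m$ in $Z$. H\"older's inequality and
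\eqref{eq:diffuse} give
\begin{align*}
\int|u_{j+1}-u_j|\,d\nu
&\lesssim\nu(Z)^{1-1/P}\bigl([\nu]_jL^{Qm}\bigr)^{1/P}\sigma_jE_j(Z)\\
&\lesssim\sigma_kL^{-\theta m/P}E_j(Z)\qquad(m\ge J).
\end{align*}
Since $u_j\to u$ uniformly on $Z$,
\begin{equation}\label{eq:trace}
\int|u-u_{k+J}|\,d\nu\lesssim\sigma_k\sum_{m\ge J}L^{-\theta m/P}E_{k+m}(Z),
\end{equation}
with a constant independent of $J$.

Next, let $R$ be a rectangle with sides in $[\sigma_k,2\sigma_k]$ which is
a union of cubes of level $l=k+J$, and let $v$ be a word of length $l$.
Apply the Euclidean $(1,1)$-Poincar\'e inequality on $R\times\{a\}$ and
average over $a\in[v]$. This gives
\begin{equation}\label{eq:horizontal}
\osc_{R\times[v]}u_l\lesssim_J\sigma_k\fint_{R\times[v]}g .
\end{equation}

\medskip\noindent\texttt{Step 2: Cells.}
Let $Z=I\times[w]$ have level $k$, and let $l=k+J$ with $J\ge1$. Consider
an $l$-walk in $Z$ from $a$ to $b$ with $N$ links. The function $u$ takes
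the same value at the two ends of a link, and \eqref{eq:horizontal}
applies between links. So for any $x,x'\in I$,
\begin{multline*}
|u_l(x,a)-u_l(x',b)|\le(N+1)C_J\,\sigma_k\fint_Zg\\
+\sum_{t=1}^N\bigl(|u-u_l|(x^t,a^t)+|u-u_l|(x^t,b^t)\bigr).
\end{multline*}
Let $Z'=I'\times[wc]$ and $Z''=I''\times[wc']$ be cells of level $k+1$ in
$Z$. If $c\ne c'$, use the walk of Theorem~\ref{thm:walks}(1), choose
$x\in I'$ and $x'\in I''$ uniformly and independently of it, and take
expectations. This bounds $|u_{Z'}-u_{Z''}|$, and \eqref{eq:trace} applies
to each piece of the load. If $c=c'$, use \eqref{eq:horizontal} alone.
Since $\Delta(Z)\le\max|u_{Z'}-u_{Z''}|$, we get
\[
\frac{\Delta(Z)}{\sigma_k}\le C'_J\fint_Zg
+CJ\sum_{m\ge J}L^{-\theta m/P}E_{k+m}(Z),
\]
where $C$ does not depend on $J$. Fix $J$ with
$CJ\sum_{m\ge J}L^{-\theta m/P}\le1/2$.

Now let $Z_0$ be a cell of level $k_0\le k$. Take the $\ell^P$-mean of the
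last inequality over the cells $Z\subset Z_0$ of level $k$. The
$\ell^P$-mean of $E_{k+m}(Z)$ is $E_{k+m}(Z_0)$, so Minkowski's and
Jensen's inequalities give
\[
E_k(Z_0)\le C'_J\Bigl(\fint_{Z_0}g^P\Bigr)^{1/P}+\tfrac12E(Z_0).
\]
Take the supremum over $k$ and absorb the last term. As
$\fint_{Z_0}|u-u_{Z_0}|\le\sum_{j\ge k_0}\sigma_jE_j(Z_0)$, we conclude
that
\begin{equation}\label{eq:cell}
\sigma_{k_0}^{-1}\fint_{Z_0}|u-u_{Z_0}|\lesssim E(Z_0)
\lesssim\Bigl(\fint_{Z_0}g^P\Bigr)^{1/P}.
\end{equation}

\medskip\noindent\texttt{Step 3: Balls.}
If $r>1/2$, apply \eqref{eq:cell} to the cell of level $0$. Otherwise take
$l$ with $\sigma_{l+1}<2r\le\sigma_l$, and let $\Gamma$ be the right side
of \eqref{eq:PI}. By \eqref{eq:ballbox} and \eqref{eq:cell}, the mean
oscillation of $u$ on each cell of $\Bx_l(z)$ is $\lesssim\Gamma$. It
remains to show that the means on these cells differ by $\lesssim\Gamma$.

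For two cells with the same word this is \eqref{eq:horizontal} with $J=0$.
If $w\ne w'$ belong to $\mathcal W$, the box contains cells $Z=I\times[w]$
and $Z'=I\times[w']$ joined by a link. Let $\nu,\nu'$ be the laws given by
Theorem~\ref{thm:walks}(2). Then $\int u\,d\nu=\int u\,d\nu'$, so
\eqref{eq:trace} and \eqref{eq:cell} give
$|u_Z-u_{Z'}|\lesssim\sigma_l(E(Z)+E(Z'))\lesssim\Gamma$.
\end{proof}

\begin{cor}\label{cor:chart}
The pair $(X,\pi)$ is a chart of dimension $n$.
\end{cor}
\begin{proof}
Let $u$ be Lipschitz, let $z$ be a Lebesgue point of the bounded function
$\nabla u$, and put $\xi=\nabla u(z)$. By \eqref{eq:PI}, the mean
oscillation of $u-\xi\cdot\pi$ on $B(z,2r)$ is $o(r)$. This function is
Lipschitz and $\mu$ is doubling, so its oscillation on $B(z,r)$ is $o(r)$
too. The derivative is unique, as one sees on a sheet through $z$.
\end{proof}

\subsection{Subcritical exponents}
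Call $k\ge1$ \textbf{admissible} if $k$ is even, in the low case, and if
$\tau_k=0$, in the high case. The admissible integers have bounded gaps.

\begin{lem}\label{lem:test}
There are numbers $\varrho_m,h_m>0$ with $\varrho_m(L^mh_m)^P\to0$ for each
subcritical $P$, and, for each admissible $k$, a function
$f_k:X\to[0,1]$, with the following properties.
\begin{enumerate}
\item Within distance $2L\sigma_k$ of any point there are $z^0,z^1$ such
that $f_k=0$ on $B(z^0,\sigma_{k+1}/2)$ and $f_k\ge1/2$ on
$B(z^1,\sigma_{k+1}/2)$.
\item For each $m\ge1$ there is a family of \textbf{active} cells of level
$k+m$, filling a proportion $\lesssim\varrho_m$ of each cell of level $k$,
such that for all $z\in X$
\[
\osc_{B(z,\sigma_{k+m}/2)}f_k\lesssim h_m,
\]
and this oscillation vanishes unless $\Bx_{k+m}(z)$ contains an active
cell.
\end{enumerate}
If $n\ge\max\{2,P_c\}$, whether $I\times[w]$ is active depends only on $I$.
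\end{lem}
\begin{proof}
We define $f_k$ on $K$, and transfer it to $X$ by choosing a preimage of
each point. No measurability will be needed. In both cases $f_k(a)=0$ if
$a_k=0$, and $f_k(a)\ge1/2$ if $a_k=a_{k+1}=1$.

This already gives (1). Given $\q(x,a)$, move $x$ to the centre of a cube
of level $k+1$ whose closure contains it, and change $a_k,a_{k+1}$ as
required. The cost is at most $\sigma_{k+1}+\sigma_{k-1}$. The interior of
the cube meets no $G_j$ with $j\le k+1$. By \eqref{eq:ballbox}, the first
$k+1$ letters are constant on the preimage of the ball of radius
$\sigma_{k+1}/2$ around the new point.

\emph{Low case.} Let $f_k(a)=\min\{a_k,1\}$ and $h_m=1$. A cell is active if
it meets $G_k\times\{a:a_j=0\text{ for all }j\in S_k\}$. The proportion of
active cells is at most
\[
\varrho_m=\sup_{k\text{ even}}\frac{L^{-m}}{\Theta_k(k,m)\,\Xi_k(k,m)},
\]
and $\varrho_mL^{mP}\to0$ by (N3). The words of a box can differ in the
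place $k$ only if the box is defined by a $\sim_k$-class, and then it
contains an active cell. The last assertion of the lemma follows from (N4).

\emph{High case.} For $j\ge k$ put $b_j=2^{-(\tau_{k+1}+\dots+\tau_j)}$, so
that $\tau_jb_j=b_{j-1}-b_j$ for $j>k$. Let $\iota(a)$ be the first $j>k$
with $a_j>\tau_j$, or $\infty$ if there is none. Define
\[
f_k(a)=\min\{a_k,1\}\sum_{k<j\le\iota(a)}\min\{a_j,1\}\,b_j .
\]
By telescoping, the terms with $j>i$ add up to at most $b_i$, for each
$i\ge k$. So $0\le f_k\le1$, and $\osc_{[w]}f_k\le b_{k+m}\lesssim2^{-sm}$
if $w$ has length $k+m$. Call $I\times[w]$ active if $w_j\le\tau_j$ for
$k<j\le k+m$. On the other cells $f_k$ is constant. We take $h_m=2^{-sm}$
and $\varrho_m=2^{(s-D)m}$; by \eqref{eq:s},
\[
\varrho_m(2^mh_m)^P=2^{-(1-s)(P_c-P)m}\to0 .
\]

To get (2) from \eqref{eq:ballbox}, it now suffices to check that $f_k$ is
constant on each class $\{w0\tau\}\cup\{wc\zer:c\ne0\}$ of each $\sim_i$.
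If $i<k$, all its members have $k$-th letter $0$, because $\tau_k=0$. If
$i=k$, then $f_k$ again vanishes on all of them. Let $i>k$. If
$w_j>\tau_j$ for some $k<j<i$, then $f_k$ is constant on $[w]$. Otherwise
the terms with $j\ge i$ add up to $\sum_{j>i}\tau_jb_j=b_i$ for $w0\tau$,
and also to $b_i$ for $wc\zer$.
\end{proof}

\begin{thm}\label{thm:lack}
Let $(Y,y,\pi_Y)$ be a pointed Gromov--Hausdorff limit of
$(X,d/r_i,z_i)$ and of the maps $(\pi-\pi(z_i))/r_i$, where $r_i\to0$. Let
$\nu$ be a doubling measure on $Y$. Assume that either
\begin{enumerate}
\item $\nu$ is Ahlfors $Q$-regular; or
\item $n\ge\max\{2,P_c\}$, and
$\nu(B(y,R)\cap\pi_Y^{-1}(A))\lesssim_R\mathcal L^n(A)$ for all $R>0$ and
all Borel $A\subset\R^n$.
\end{enumerate}
Then $\IPI(Y,\nu)\subset(P_c,\infty)$.
\end{thm}
\begin{proof}
By (K2) it suffices to exclude each subcritical $P$. Passing to a
subsequence and rescaling $Y$, we may assume that $r_i=\sigma_{k_i}$ with
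$k_i$ admissible. We may also assume that the points given by
Lemma~\ref{lem:test}(1) near $z_i$ converge to $y^0,y^1\in\bar B(y,2L)$.

Fix $R\ge3L$ and a large $m$, and put $\varepsilon=L^{-m}/10$. Take a
maximal $\varepsilon$-separated set $\{y_\alpha\}$ in $Y$, and a partition
of unity by $C/\varepsilon$-Lipschitz functions $\psi_\alpha$ vanishing
outside $B(y_\alpha,2\varepsilon)$. Choose $i$ large and write $k=k_i$. The
finitely many $y_\alpha\in B(y,R+1)$ correspond to points $z_\alpha\in X$,
with errors less than $\varepsilon/2$ in the rescaled distances and in the
rescaled values of $\pi$. Summing over these indices, set
\[
u_m=\sum_\alpha f_k(z_\alpha)\psi_\alpha .
\]
For large $m$ we have $u_m=0$ on $B(y^0,1/(4L))$ and $u_m\ge1/2$ on
$B(y^1,1/(4L))$. So the mean oscillation of $u_m$ on $B(y,3L)$ is bounded
below independently of $m$.

On $B(y_\alpha,\varepsilon)\cap B(y,R)$ only boundedly many $\psi_\beta$
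are nonzero, and for these $z_\beta\in B(z_\alpha,\sigma_{k+m}/2)$. Hence
$\Lip u_m\lesssim L^mh_m$ there, and $\Lip u_m=0$ there unless
$\Bx_{k+m}(z_\alpha)$ contains an active cell. Let $\Sigma$ be the union of
the balls $B(y_\alpha,\varepsilon)$ for which it does. We claim that
$\nu(\Sigma)\lesssim_R\varrho_m$.

By comparing measures, the images of only $\lesssim_R1$ cells of level $k$
meet $B(z_i,(R+9)\sigma_k)$. They contain $\lesssim_R\varrho_mL^{Qm}$
active cells. Each of these lies in the boxes of boundedly many
$z_\alpha$, as the $z_\alpha$ are $\sigma_{k+m}/20$-separated. This proves
the claim under (1). Under (2), these active cells lie over
$\lesssim_R\varrho_mL^{nm}$ cubes. So $\pi_Y(\Sigma)$ is covered by that
many cubes of side $\lesssim L^{-m}$, and the claim follows again.

Therefore $\int_{B(y,R)}(\Lip u_m)^P\,d\nu\lesssim_R\varrho_m(L^mh_m)^P\to0$.
Since $R$ is arbitrary, $P\notin\IPI(Y,\nu)$.
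\end{proof}

\section{Improvement under blow-up}\label{sec:blowup}
\subsection{Lines in generic tangents}
\begin{defn}
Let $V$ be an $n$-dimensional normed space. A $1$-Lipschitz map
$\varphi:Y\to V$ is an \textbf{$n$-ruling} of $(Y,\nu)$ if, for each unit
vector $e\in V$, there is a $\sigma$-finite measure $\mathbb Q_e$ on the
isometric embeddings $\gamma:\R\to Y$ with $(\varphi\circ\gamma)'=e$, such
that
\begin{equation}\label{eq:fubini}
\int_Yg\,d\nu=\iint g(\gamma(t))\,dt\,d\mathbb Q_e(\gamma)
\quad\text{for all Borel }g\ge0 .
\end{equation}
\end{defn}
A ruling persists if the metric and $\varphi$ are rescaled by the same
factor, or if $\nu$ is multiplied by a constant. We use the following
results about an arbitrary PI-space $(X,\mu)$.
\begin{description}
\item[(K3)] At a.e.\ point of an $n$-dimensional chart, each tangent has an
$n$-ruling, namely the blow-up of the chart map (Cheeger--Kleiner--Schioppa
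\cite{CKS}; see ``The structure of blow-ups'' in the introduction there).
\item[(K4)] Let $\mu$ be Ahlfors $Q$-regular. Each chart has dimension at
most $Q$. If the dimension is less than $Q$, all Lipschitz images of the
chart in Euclidean spaces are $\mathcal H^Q$-null. If it equals $Q$, then
at a.e.\ point of the chart some tangent is biLipschitz equivalent to
$\R^Q$ (G.~C.~David \cite[Section~1]{Da}).
\item[(K5)] For a.e.\ $x$, the set of pointed Gromov--Hausdorff tangents at
$x$ is closed under changes of base point (Le Donne \cite{LD}; see also
\cite[Proposition~3.1]{Da}). It is always closed under rescalings and
limits.
\end{description}

Until the end of Subsection~\ref{sub:border}, $(Y,\nu)$ is a
$C_0$-quasiconvex space with a $Q$-homogeneous measure and an $n$-ruling
$\varphi$, and $\lambda=C_0+3$. For a Lipschitz function $u$ we write
\[
H_r(y)=r^{-1}\osc_{B(y,r)}u .
\]

\begin{lem}\label{lem:line}
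Let $y\in Y$, $0<\delta\le1$, and $v\in V$ with $\|v\|\le1$. There is
$y_v\in B(y,2)$ with $\|\varphi(y_v)-\varphi(y)-v\|<\delta$ and
\[
|u(y_v)-u(y)|\le\osc_{B(y,\delta)}u
+\frac1{\nu(B(y,\delta))}\int_{B(y,2)}\Lip u\,d\nu .
\]
\end{lem}
\begin{proof}
Write $v=\|v\|e$ with $\|e\|=1$. By \eqref{eq:fubini}, the set of pairs
$(\gamma,t)$ with $\gamma(t)\in B(y,\delta)$ has measure
$\nu(B(y,\delta))$. By \eqref{eq:fubini} and translation in $t$, the
integral over this set of $\int_0^1\Lip u(\gamma(t+t'))\,dt'$ is at most
$\int_{B(y,2)}\Lip u\,d\nu$. Choose a pair for which the integrand does not
exceed its mean, and put $y_v=\gamma(t+\|v\|)$.
\end{proof}

The next lemma counts the room taken up by the level sets of $u$.

\begin{lem}\label{lem:levels}
Let $B=B(y_0,r)$ and $0<\delta\le\varepsilon\le1$. Then
\begin{equation}\label{eq:levels}
\osc_Bu\lesssim r\varepsilon^{n+1-Q}\fint_{\lambda B}H_{\varepsilon r}\,d\nu
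+\varepsilon^{n-Q}\kappa,
\end{equation}
where
\[
\kappa=\sup_{y\in\lambda B}\osc_{B(y,\delta r)}u
+r\delta^{-Q}\fint_{\lambda B}\Lip u\,d\nu .
\]
\end{lem}
\begin{proof}
Rescale so that $r=1$ and $\nu(\lambda B)=1$. Let
$\inf_Bu<t<\sup_Bu$. By quasiconvexity, $u(y)=t$ for some $y\in C_0B$. The
unit ball of $V$ contains a $4\varepsilon$-separated set of at least
$(4\varepsilon)^{-n}$ vectors $v$. The corresponding points $y_v$ of
Lemma~\ref{lem:line} are $2\varepsilon$-separated, and satisfy
$|u(y_v)-t|\le C\kappa$. So the balls $B(y_v,\varepsilon)\subset\lambda B$
are disjoint, and their union has measure $\gtrsim\varepsilon^{Q-n}$. Each
$z$ in this union satisfies
\[
\inf_{B(z,\varepsilon)}u-C\kappa\le t\le\sup_{B(z,\varepsilon)}u+C\kappa .
\]
For fixed $z$ this confines $t$ to an interval of length
$\varepsilon H_\varepsilon(z)+2C\kappa$. By Fubini's theorem,
\[
\varepsilon^{Q-n}\osc_Bu\lesssim
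\int_{\lambda B}(\varepsilon H_\varepsilon+2C\kappa)\,d\nu .\qedhere
\]
\end{proof}

The supremum in $\kappa$ is controlled by an integral. Indeed
$\osc_{B(y,t)}u\le2tH_{2t}(z)$ for every $z\in B(y,t)$. Averaging in $z$
gives, for $B=B(y_0,r)$ and $\delta\le1$,
\begin{equation}\label{eq:sup}
\sup_{y\in2\lambda B}\osc_{B(y,\delta r)}u\lesssim
r\delta^{1-Q/P}\Bigl(\fint_{3\lambda B}H_{2\delta r}^P\,d\nu\Bigr)^{1/P}.
\end{equation}

\subsection{Dimension below $n+1$}
Let $C_\nu$ be the doubling constant of $\nu$, and put $\eta=1/(2C_\nu)$.

\begin{lem}\label{lem:absorb}
Suppose there are $\varepsilon_j\in(0,1/2]$, $c_j\ge0$ with
$\sum_jc_j\le\eta$, and $A<\infty$, such that for all Lipschitz $u$ and all
$y,r$,
\begin{equation}\label{eq:absorb}
H_r(y)^P\le\fint_{B(y,3\lambda r)}
\Bigl(\sum_jc_jH_{\varepsilon_jr}^P+A(\Lip u)^P\Bigr)d\nu .
\end{equation}
Then $P\in\IPI(Y,\nu)$.
\end{lem}
\begin{proof}
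Fix $B=B(y_0,R)$. For $0\le r\le2R$ let $U_r=B(y_0,R+6\lambda(2R-r))$, and
for $r>0$ let $\Phi(r)=\int_{U_r}H_r^P\,d\nu$. Since $u$ is Lipschitz,
$\Phi$ is bounded. If $y\in U_r$ then $B(y,3\lambda r)\subset U_{r/2}$. By
Fubini's theorem and doubling, for $g\ge0$,
\[
\int_{U_r}\fint_{B(y,3\lambda r)}g\,d\nu\,d\nu(y)\le C_\nu\int_{U_{r/2}}g\,d\nu .
\]
As $U_{r/2}\subset U_{\varepsilon_jr}$, integrating \eqref{eq:absorb} gives
\[
\Phi(r)\le\tfrac12\sup\Phi+AC_\nu\int_{U_0}(\Lip u)^P\,d\nu .
\]
Hence $\Phi(2R)\le2AC_\nu\int_{U_0}(\Lip u)^P\,d\nu$. On the other hand
$\Phi(2R)\ge\nu(B)(\osc_Bu)^P/(2R)^P$. The Poincar\'e inequality follows,
since $U_0=(1+12\lambda)B$.
\end{proof}

\begin{thm}\label{thm:below}
If $Q<n+1$ then $(Q,\infty)\subset\IPI(Y,\nu)$.
\end{thm}
\begin{proof}
Let $P>Q$, and let $\langle\cdot\rangle$ denote the $L^P$-mean over
$B(y,3\lambda r)$. By \eqref{eq:levels} and \eqref{eq:sup},
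\[
H_r(y)\lesssim\varepsilon^{n+1-Q}\langle H_{\varepsilon r}\rangle
+\varepsilon^{n-Q}\delta^{1-Q/P}\langle H_{2\delta r}\rangle
+\varepsilon^{n-Q}\delta^{-Q}\langle\Lip u\rangle .
\]
Choosing first $\varepsilon\le1/4$ and then $\delta\le\varepsilon$, we can
make the first two coefficients as small as we wish. Raise to the power
$P$ and apply Lemma~\ref{lem:absorb}.
\end{proof}

\subsection{Dimension $n+1$}\label{sub:border}
Now the first coefficient in \eqref{eq:levels} is bounded but not small. If
the Poincar\'e inequality fails, this bound produces an additional
coordinate function on a limit space.

\begin{thm}\label{thm:border}
Suppose that $(Y,\nu)$ is also an Ahlfors $Q$-regular PI-space with
$Q=n+1$, and that some $P>Q$ is not in $\IPI(Y,\nu)$. Then some pointed
limit $Y'$ of rescalings of $Y$ has a tangent biLipschitz equivalent to
$\R^{n+1}$.
\end{thm}
\begin{proof}
\texttt{Step 1: A limit function.}
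Put $\alpha=(1-Q/P)/2$, and $t_m=m^{-2/\alpha}$ for $m\ge2$. By
Lemma~\ref{lem:absorb}, inequality \eqref{eq:absorb} with
\begin{gather*}
(\varepsilon_0,c_0)=(1/m,\eta/2),\qquad
(\varepsilon_j,c_j)=(2^{-j},\eta/(4j^2))\quad(j\ge1),\\
A=(m^2t_m^{-Q})^P
\end{gather*}
fails for some function $u_m$ and some ball $B_m$ with centre $y_m$. Rescale
the space to $(Y_m,\nu_m)$, so that $B_m$ has radius $1$ and measure $1$.
Let $\varphi_m$ be the rescaled ruling, translated to vanish at $y_m$.
Normalize $u_m$ to have infimum $0$ and supremum $1$ on $B_m$. Truncation
does not increase the right side of \eqref{eq:absorb}, so we may assume
$0\le u_m\le1$. In the norm of $L^P(3\lambda B_m)$, with $H$ computed for
$u_m$, we then have
\begin{equation}\label{eq:bounds}
\|H_{1/m}\|\lesssim1,\qquad\|H_{2^{-j}}\|\lesssim j^{2/P},\qquad
\|\Lip u_m\|\lesssim m^{-2}t_m^Q .
\end{equation}
The second bound and \eqref{eq:sup} give
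\begin{equation}\label{eq:holder}
\osc_{B(z,t)}u_m\lesssim t^\alpha\qquad(z\in2\lambda B_m,\ t>0).
\end{equation}

Pass to a subsequence along which $(Y_m,\nu_m,y_m,\varphi_m)$ converges to
$(Y',\nu',y',\varphi')$. By (K1), $Y'$ is an Ahlfors $Q$-regular PI-space.
By \eqref{eq:holder} we may assume that $u_m$ converges locally uniformly
to a continuous function $f$ on $B(y',2\lambda)$. We may also assume that
the measures $\chi_{3\lambda B_m}H_{1/m}\,\nu_m$ converge weakly. By
\eqref{eq:bounds} and H\"older's inequality, their limit is a bounded
functional on $L^{P/(P-1)}(\nu')$. So it equals $h\nu'$ with
$h\in L^P(\nu')$. Put
\[
F=(\varphi',f):B(y',2\lambda)\to V\times\R,\qquad E=\bar B(y',\lambda-1).
\]

\medskip\noindent\texttt{Step 2: $F(E)$ has positive measure.}
Let $t\in(0,1)$. Choose $z_m\in C_0B_m$ with $u_m(z_m)=t$, and a
subsequence along which $z_m\to z$. Given $v\in V$ with $\|v\|\le1$, apply
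Lemma~\ref{lem:line} at $z_m$ with $\delta=t_m$. By \eqref{eq:bounds} and
\eqref{eq:holder} the errors tend to $0$. A further subsequence yields a
point of $E$ at which $F$ equals $(\varphi'(z)+v,t)$. Thus the compact set
$F(E)$ contains a translate of the unit ball of $V$ at each height
$t\in(0,1)$. By Fubini's theorem $\mathcal L^{n+1}(F(E))>0$.

\medskip\noindent\texttt{Step 3: Reduction to a Lipschitz map.}
Fix $r\in(0,1]$. For $z\in\lambda B_m$ and large $m$, apply
Lemma~\ref{lem:levels} to $u_m$ on $B(z,r)$ with $\varepsilon=1/(mr)$ and
$\delta=t_m/r$. By \eqref{eq:bounds} and \eqref{eq:holder},
$\kappa\lesssim m^{-2}$. Since $Q=n+1$,
\[
\osc_{B(z,r)}u_m\lesssim r\fint_{B(z,\lambda r)}H_{1/m}\,d\nu_m+\frac1m .
\]
In the limit, $\osc_{B(z,r)}f\lesssim r\fint_{B(z,2\lambda r)}h\,d\nu'$ for
$z\in E$. Let $h^*$ be $1$ plus the uncentred maximal function of $h$. Then
$h^*\in L^P_{\rm loc}(\nu')$, and
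\begin{equation}\label{eq:maximal}
\diam F(B(z,r))\lesssim r\inf_{B(z,r)}h^*\qquad(z\in E,\ r\le1).
\end{equation}

Let $N\subset E$ be null and let $O\supset N$ be bounded and open. Cover $N$
by balls $B(z_i,r_i)\subset O$ with $z_i\in N$ and $r_i\le1$, such that the
balls $B(z_i,r_i/5)$ are disjoint. By \eqref{eq:maximal},
\[
\mathcal L^{n+1}(F(N))\lesssim\sum_ir_i^Q\inf_{B(z_i,r_i)}(h^*)^Q
\lesssim\int_O(h^*)^Q\,d\nu' .
\]
As $P>Q$, shrinking $O$ shows that $F(N)$ is null. By Step 2 there are
therefore a chart $U'$ of $Y'$ and an integer $j$ such that
$F(E\cap U'\cap\{h^*\le j\})$ is not null. By \eqref{eq:maximal}, the
bounded map $F$ is Lipschitz on $E\cap\{h^*\le j\}$, and this restriction
extends to a Lipschitz map on $Y'$. By (K4), $U'$ has dimension $n+1$, and
$Y'$ has a tangent biLipschitz equivalent to $\R^{n+1}$.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:improve}]
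Let $x\in U$ be a point where (K3) and (K5) hold, and let $(Y,\nu)$ be a
tangent at $x$. It has an $n$-ruling, and it is a quasiconvex PI-space by
(K1). Homogeneity and Ahlfors regularity pass to tangents. So (1) follows
from Theorem~\ref{thm:below}. In (2), if the first alternative fails for
$Y$, then Theorem~\ref{thm:border} gives a space biLipschitz equivalent to
$\R^{n+1}$. By (K5) it is a Gromov--Hausdorff tangent of $X$ at $x$, and
the rescaled measures converge along a subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (2), and let $(X,\mu)$ be as in Definition~\ref{def:X}. By
Theorem~\ref{thm:PI} and (K1), $X$ and its weak tangents admit all the
exponents $P>P_c$. The weak tangents are Ahlfors $Q$-regular, so by
Theorem~\ref{thm:lack}(1) they admit no others. By (K1), neither does $X$.
The remaining assertions are Corollaries~\ref{cor:regular}
and~\ref{cor:chart}.

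Assume (1). No tangent of $X$ is biLipschitz equivalent to a Euclidean
space. Indeed, its Ahlfors regular measure would be comparable to Lebesgue
measure, so it would admit a $(1,1)$-Poincar\'e inequality. Hence $Q>n$ by
(K4). If $Q\le n+1$, Theorem~\ref{thm:improve} gives a tangent admitting
all the exponents $P>Q$. Thus $P_c\le Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Let $X$ be as in Definition~\ref{def:X}. Let $X'$ be $X$ or one of its weak
tangents, and let $\pi':X'\to\R^n$ be $\pi$ or a corresponding limit of
its rescalings. Taking limits of sheets, we see that each point of $X'$
lies in a set which $\pi'$ maps isometrically onto a closed unit cube.
Hence $\Lip(\xi\cdot\pi')>0$ everywhere, for each $\xi\ne0$.

Suppose that $\mu'$ is doubling on $X'$ and $P_c\in\IPI(X',\mu')$. Choose a
point in a chart of $(X',\mu')$ at which (K3) holds and $\pi'$ is
differentiable. By the previous paragraph, the derivative
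$\ell:V\to\R^n$ is onto. Let $(Y,\nu,y)$ be a tangent at this point, with
its ruling $\varphi:Y\to V$. Then $\pi'$ blows up to
$\pi_Y=\ell\circ\varphi$, and $P_c\in\IPI(Y,\nu)$ by (K1). By a diagonal
argument, $(Y,y,\pi_Y)$ is a limit of the kind considered in
Theorem~\ref{thm:lack}.

There is $C$ such that each $b\in[0,1]^n$ equals $t\ell(e)$ for some unit
vector $e$ and some $t\in[0,C]$. Shifting the parameter by $t$ in
\eqref{eq:fubini} gives, for Borel $A\subset\R^n$,
\[
\nu\bigl(B(y,R)\cap\pi_Y^{-1}(A)\bigr)\le
\nu\bigl(B(y,R+C)\cap\pi_Y^{-1}(A+b)\bigr).
\]
The integral of the right side over $b\in[0,1]^n$ is at most
$\mathcal L^n(A)\,\nu(B(y,R+C))$. So Theorem~\ref{thm:lack}(2) applies, and
contradicts $P_c\in\IPI(Y,\nu)$.
\end{proof}

\end{document}
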